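# Relative vanishing for cusp forms from Serre vanishing and a trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Stroh's theorem that $R^q\pi_*\mathcal O(-D)=0$ for $q>0$, where $\pi$ maps a toroidal compactification of a Shimura variety to the minimal one. The proof quotes no Kodaira-type theorem and uses neither duality nor the structure of the boundary. It works in characteristic $0$ and in characteristic $p\ge \dim-1$. A separate argument removes the bound on $p$ for PEL models.

## 1. Introduction

Let $X_E$ be a Shimura variety of dimension $n$ over its reflex field $E$. Let $k$ be either $E$ or the residue field of $E$ at a prime not dividing the discriminant. Put $R=E$ or $R=W(k)$ accordingly.

Stroh [St] considers any model $\pi:\bar X\to X^*$ over $R$ of the proper map from a toroidal to the minimal compactification such that:

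* $X^*$ is projective, and $\pi$ is an isomorphism over the open part $X$;
* $\bar X$ is smooth, and its reduced boundary $D$ is a relative normal crossings divisor;
* $\mathcal O(-D)$ is $\pi$-ample;
* $\Omega^n_{\bar X/R}(\log D)$ is the pullback of a power of the ample line bundle $\omega$ on $X^*$.

**Theorem (Stroh).** *If $\operatorname{char}k=0$ or $\operatorname{char}k\ge n$, then $R^q\pi_*\mathcal O(-D)=0$ on $X^*_k$ for all $q>0$.*

We prove the following stronger statement.

**Theorem A.** *Let $R$ be a number field $k$, or $R=W(k)$ with $k$ perfect of characteristic $p$. Let $\pi:\mathcal Z\to\mathcal Y$ be a proper morphism of $R$-schemes of finite type, with $\mathcal Z$ smooth of pure relative dimension $n$. Let $\mathcal D\subset\mathcal Z$ be a relative normal crossings divisor. Suppose that $\mathcal O(-\mathcal A)$ is $\pi$-ample for some effective divisor $\mathcal A$ with support $\mathcal D$. Write $Z,Y,D,A$ for the fibres over $k$.*

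*If $\operatorname{char}k=0$ or $p\ge n-1$, then*
$$R^a\pi_*\big(\Omega^b_Z(\log D)(-D)\big)=0\qquad\text{for }a+b>n.$$

To recover Stroh's theorem, take $\mathcal A=\mathcal D$ and $b=n$. The line bundle $\Omega^n(\log D)$ is trivial locally over $X^*$, so it can be dropped.

### Previous proofs

There are two known methods.

The first uses the description of the formal fibres of $\pi$ by torus embeddings over abelian schemes [AIP, HLTT, L2]. Its shortest versions use multiplication maps on these boundary charts to reduce to Serre vanishing: see [L3, Theorem 8.6] and [BP, Theorem 4.1.7]. This method needs no bound on $p$. It does need the charts, which Stroh's hypotheses on the integral model do not provide.

The second is Stroh's, extended to automorphic bundles by Lan and Stroh [LS]. It is the simplest proof I know of the theorem as stated. It quotes the logarithmic vanishing theorem of Deligne, Illusie and Raynaud [DI, 2.8, 4.2], which contains the difficulty. With that citation unfolded, the proof in characteristic $p$ has five parts:

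1. the Cartier isomorphism, and a cocycle comparing local lifts of Frobenius;
2. a decomposition of the de Rham complex in degrees $<p$, by products and antisymmetrisation;
3. a duality argument for the case $n=p$;
4. Raynaud's descent from $L^p$ to $L$, for an ample line bundle $L$;
5. a passage from global to relative vanishing, using an ample bundle on $\bar X$, the Leray spectral sequence and global generation on $X^*$.

### What is new

We keep parts 1 and 4, and prove them here. Part 5 disappears, because we work over an affine base and descend through ideals of the boundary. Parts 2 and 3 are replaced by one recursion, based on the identity
$$\sum_{i=1}^n\iota_{e_i^\vee}(e_i\wedge s)=(n-b)\,s\qquad\text{for a $b$-form }s.\tag{1}$$
Here $(e_i)$ is a basis of 1-forms and $\iota$ is contraction. The recursion starts in top degree, where the required map is tautological, and moves down through the degrees that matter for vanishing. This is why $p=n$, and even $p=n-1$, need no further construction.

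The Frobenius mechanism is that of Deligne, Illusie and Raynaud. Rounding divisors and working over an affine base are devices found in [EV] and [Ha, §3]. The statement of Lemma 3 also follows from known decomposition theorems (see [AS, §1]). The contribution is its direct proof, and the resulting complete proof in §2, which is shorter than the chain above. Apart from basic facts on coherent cohomology, §2 quotes only Serre's vanishing theorem.

Section 3 is not needed for Stroh's theorem. It gives a different argument, valid for every $p$, for Lan's PEL models, which are the examples in [St]. The conclusion for these models is known [L2], but I have not seen this argument elsewhere.

## 2. Proof of Theorem A

We may assume that $\mathcal Y$ is affine. Until §2.5, let $R=W(k)$. Write $\Omega^b=\Omega^b_{Z/k}(\log D)$, and let $T$ be the dual of $\Omega^1$.

We work in the étale topology of $Z$, which does not change coherent cohomology. Let $F$ be the absolute Frobenius, so that $F_*\mathcal G$ is the sheaf $\mathcal G$ with $f\in\mathcal O$ acting as $f^p$. An additive map $h$ is *$p$-linear* if $h(f\eta)=f^ph(\eta)$.

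A *coordinate patch* is an étale $\mathcal Z$-scheme with étale coordinates $x_1,\dots,x_n$ over $R$ in which $\mathcal D=\operatorname{div}(x_1\cdots x_n)$. Patches cover $Z$: a coordinate that does not define a branch of $\mathcal D$ can be made a unit near a given point, by adding $1$ if necessary. On a patch, the forms $e_i=dx_i/x_i$ are a basis of $\Omega^1$.

### 2.1. Changing coordinates

For a patch $\alpha$, define a $p$-linear map from $\Omega^1$ to closed 1-forms by
$$\zeta_\alpha\Big(\sum f_ie_i\Big)=\sum f_i^pe_i .$$

**Lemma 1** (Deligne–Illusie). *On overlaps of patches there are $p$-linear maps $h_{\alpha\beta}:\Omega^1\to\mathcal O$ such that*
$$\zeta_\beta-\zeta_\alpha=d\circ h_{\alpha\beta},\qquad h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}.\tag{2}$$

*Proof.* By étaleness, on the patch $\alpha$ there is a unique lift $\phi_\alpha$ of Frobenius to $\mathcal O_{\mathcal Z}/p^2$ that extends the Frobenius of $W(k)$ and sends $x_i$ to $x_i^p$. For $f\in\mathcal O_Z$ with local lift $\tilde f$, consider
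$$p^{-1}\,d\phi_\alpha(\tilde f)\in\Omega^1,\qquad p^{-1}\big(\phi_\beta(\tilde f)-\phi_\alpha(\tilde f)\big)\in\mathcal O_Z .$$
Both are independent of the lift. As functions of $f$, they are derivations with values in $F_*\Omega^1$ and $F_*\mathcal O$, so they are determined by their values on the $x_i$.

The first sends $x_i$ to $x_i^pe_i$, so it equals $\zeta_\alpha(df)$.

Each $x_i$ is locally a unit times a monomial in the coordinates of $\beta$. Hence $\phi_\beta(x_i)=x_i^p(1+pg_i)$ for a unique $g_i\in\mathcal O_Z$. The second derivation therefore equals $h_{\alpha\beta}(df)$, where $h_{\alpha\beta}$ is the $p$-linear map with $e_i\mapsto g_i$.

The identities (2) are now evident on the forms $df$. These generate $\Omega^1$ on the dense open set $Z\setminus D$, so (2) holds everywhere. ∎

### 2.2. Dividing a divisor by $p$

Let $\Delta$ be an effective divisor supported on $D$. Put
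$$\Delta'=\lceil\Delta/p\rceil,\qquad K=F_*\big(\Omega^\bullet(-\Delta)\big).$$
With the exterior derivative, $K$ is an $\mathcal O$-linear complex in degrees $0,\dots,n$. Write $\mathcal H^b$ for its cohomology sheaves.

**Lemma 2** (Cartier; Hara). *The formula*
$$f\,\eta_1\wedge\dots\wedge\eta_b\longmapsto\big[f^p\,\zeta_\alpha(\eta_1)\wedge\dots\wedge\zeta_\alpha(\eta_b)\big],\qquad f\in\mathcal O(-\Delta'),\ \eta_i\in\Omega^1,$$
*defines an isomorphism $\Omega^b(-\Delta')\cong\mathcal H^b$.*

*Proof.* By (2), the class does not depend on $\alpha$. Locally $\Delta=\operatorname{div}(x^\nu)$ for some $\nu\in\mathbb N^n$. Then $F_*\mathcal O(-\Delta)$ is free on the monomials $x^m$ with $\nu_i\le m_i<\nu_i+p$.

So $K$ is a direct sum, indexed by these $m$, of copies of the exterior algebra on the $e_i$. The differential on the $m$-th copy is $(\sum m_ie_i)\wedge-$. That copy is exact unless $p$ divides every $m_i$. This leaves only $m=p\lceil\nu/p\rceil$, where the differential is zero. ∎

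We identify $\mathcal H^b$ with $\Omega^b(-\Delta')$ from now on.

### 2.3. The recursion

**Lemma 3.** *Let $0\le b\le n$ and $n-b<p$. In the derived category of $\mathcal O$-modules there is a morphism $r_b:K\to\mathcal H^b[-b]$ inducing the identity on $\mathcal H^b$.*

*Proof.* On the patch $\alpha$, give $M_\alpha=K\oplus(\Omega^1\otimes K)$ the differential
$$(c,\ \eta\otimes c')\longmapsto\big(dc+\zeta_\alpha(\eta)\wedge c',\ \eta\otimes dc'\big).$$
Its square is zero because $\zeta_\alpha(\eta)$ is closed. The identities (2) say that the maps
$$M_\beta\to M_\alpha,\qquad(c,\ \eta\otimes c')\longmapsto\big(c+h_{\alpha\beta}(\eta)\,c',\ \eta\otimes c'\big)$$
commute with the differentials and satisfy the cocycle condition. Here $h_{\alpha\beta}(\eta)\,c'$ is the ordinary product of a function and a form.

Gluing gives an exact sequence of complexes (compare [OV])
$$0\to K\to M\to\Omega^1\otimes K\to0.$$
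Let $\xi:\Omega^1\otimes K\to K[1]$ be its connecting morphism. On cohomology it sends $\eta\otimes[c']$ to $[\zeta_\alpha(\eta)\wedge c']$. Under Lemma 2, this is the wedge product $\Omega^1\otimes\mathcal H^b\to\mathcal H^{b+1}$.

Let $r_n$ be given by the projection $K^n\to\mathcal H^n$. Given $r_{b+1}$, form the composite
$$K\longrightarrow T\otimes\Omega^1\otimes K\xrightarrow{\ \xi\ }T\otimes K[1]\xrightarrow{\ r_{b+1}\ }T\otimes\mathcal H^{b+1}[-b]\xrightarrow{\ \iota\ }\mathcal H^b[-b],$$
where the first arrow tensors with the global section $\sum e_i^\vee\otimes e_i$.

On $\mathcal H^b$ this composite is the left side of (1). To check (1), take $s$ to be a wedge of $b$ basis vectors: each of the $n-b$ missing indices contributes $s$, and the others contribute $0$. Since $0<n-b<p$, we can divide by $n-b$ to obtain $r_b$. ∎

### 2.4. Descent to the reduced boundary

For every coherent sheaf $\mathcal G$,
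$$H^a(Z,\mathcal G)=0\qquad\text{for }a>p.\tag{3}$$
If $p\ge n$, this holds because $\dim Z=n$. If $p=n-1$, it holds because $Y$ is affine and the fibres of $\pi$ have dimension $<n$. Indeed, an $n$-dimensional fibre would contain a component of $Z$ that is proper over $k$, and the negative of an effective divisor cannot be ample there.

Consider the statement
$$P(\Delta):\qquad H^a\big(Z,\Omega^b(-\Delta)\big)=0\quad\text{whenever }a+b>n.$$

**Claim.** *$P(\Delta)$ implies $P(\Delta')$.*

*Proof.* Applying $P(\Delta)$ to the terms of $K$ gives $\mathbb H^j(Z,K)=0$ for $j>n$.

Suppose that $H^a(Z,\mathcal H^b)\ne0$ with $a+b>n$, and choose such a pair with $b$ minimal. Then $\mathbb H^j(Z,\tau_{<b}K)=0$ for $j>n$. Hence the projection $\tau_{\le b}K\to\mathcal H^b[-b]$ induces a surjection
$$\mathbb H^{a+b}(Z,\tau_{\le b}K)\twoheadrightarrow H^a(Z,\mathcal H^b).$$

By (3) we have $n-b<a\le p$, so $r_b$ exists. A morphism $\tau_{\le b}K\to\mathcal H^b[-b]$ is determined by its effect on $\mathcal H^b$. The projection therefore equals the composite
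$$\tau_{\le b}K\to K\xrightarrow{r_b}\mathcal H^b[-b].$$
So the surjection factors through $\mathbb H^{a+b}(Z,K)=0$, a contradiction. ∎

By Serre vanishing, $P(NA)$ holds for $N\gg0$, since $a+b>n$ and $b\le n$ force $a>0$. Iterating $m\mapsto\lceil m/p\rceil$ takes every positive integer to $1$. Finitely many applications of the claim therefore give $P(D)$. This is Theorem A in characteristic $p$.

### 2.5. Characteristic zero

Spread the data and hypotheses out over $\mathcal O_k[1/N]$, where $\mathcal O_k$ is the ring of integers and $N$ is divisible by the discriminant and by $n!$. The target becomes $\operatorname{Spec}B$, with $B$ of finite type over $\mathbb Z[1/N]$.

For $a+b>n$, let $H$ be the $a$-th cohomology group of $\Omega^b(\log\mathcal D)(-\mathcal D)$ on this model. It is a finite $B$-module. For a prime $p\nmid N$, the long exact sequence of multiplication by $p$ embeds $H/pH$ in the corresponding cohomology group modulo $p$. That group is zero by §2.4.

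Every maximal ideal of $B$ contains such a prime $p$, so $H=0$ by Nakayama's lemma. Tensoring with $k$ finishes the proof of Theorem A. ∎

Over $W(k)$, the same embedding shows that the theorem also holds if one takes the direct image first and restricts to $Y$ afterwards.

## 3. Complement: removing the bound on $p$

Keep the setting of Theorem A with $R=W(k)$, but let $p$ be arbitrary. A vector bundle is *unipotent* if it is a successive extension of trivial line bundles.

**Theorem B.** *Suppose that every integral closed subscheme $S$ of a closed fibre of $Z\to Y$ has a finite surjective cover $g:S'\to S$, with $S'$ integral, such that $g^*\Omega^1$ is unipotent. Then $R^q\pi_*\mathcal O_Z(-D)=0$ for all $q>0$.*

From §2 the proof uses only the Cartier isomorphism of Lemma 2.

*Proof.* Fix one cover $g$ for each $S$. Let $\mathcal C$ be the class of vector bundles on $Z$ that become unipotent on all these covers. It contains $\mathcal O$ and every $\Omega^b$, and it is stable under tensor products, duals and $F^*$. Localise $Y$ at a closed point, with maximal ideal $\mathfrak m$.

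*Step 1: Serre vanishing is uniform on $\mathcal C$.* Call a coherent sheaf $\mathcal G$ *$q$-good* if there is an $m_0$ such that
$$H^q\big(\mathcal G\otimes V(-mA)\big)=0\qquad\text{for all }m\ge m_0\text{ and all }V\in\mathcal C.$$
We show that every $\mathcal G$ is $q$-good for $q>0$, by descending induction on $q$. The case $q>n$ is clear. If all coherent sheaves are $(q+1)$-good, then the $q$-good ones are stable under quotients as well as extensions.

Each sheaf $(g_*\mathcal O_{S'})(tA)$ is $q$-good, by unipotence and Serre vanishing on $S'$. Every nonzero coherent $\mathcal G$ on the closed fibre receives a nonzero map from one of these sheaves. To see this, take for $S$ the closure of an associated point of $\mathcal G$, and twist the nonzero sheaf $\mathcal Hom(g_*\mathcal O_{S'},\mathcal G)$ until it has a nonzero section. Applying this to quotients of $\mathcal G$ shows that a maximal $q$-good subsheaf is all of $\mathcal G$.

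For general $\mathcal G$, generators of $\mathfrak m$ give a surjection $\mathcal G^r\to\mathfrak m\mathcal G$. Its kernel is $(q+1)$-good, and $\mathcal G/\mathfrak m\mathcal G$ is $q$-good. So the module $H=H^q(\mathcal G\otimes V(-mA))$ satisfies $H=\mathfrak mH$ for large $m$, uniformly in $V$. Nakayama's lemma gives $H=0$.

*Step 2: top-degree nonvanishing persists under Frobenius.* For $s\in\mathbb Z$ put $\Delta_s=\lceil p^sA\rceil$. Then $\Delta_{s+1}'=\Delta_s$, and $\Delta_s=D$ for $s\ll0$.

Suppose that $H^q(V(-\Delta_s))\neq0$ for some $q>0$, $V\in\mathcal C$ and $s\in\mathbb Z$. Choose such a triple with $q$ maximal. Write $V=V_0\otimes\Omega^n$ and put
$$C=V_0\otimes F_*\big(\Omega^\bullet(-\Delta_{s+1})\big).$$
By the projection formula and Lemma 2,
$$C^b=F_*\big(F^*V_0\otimes\Omega^b(-\Delta_{s+1})\big),\qquad \mathcal H^b(C)=V_0\otimes\Omega^b(-\Delta_s).$$
By maximality, none of these sheaves has cohomology in degrees above $q$. Hence both maps
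$$H^q(C^n)\to\mathbb H^{q+n}(C)\to H^q(\mathcal H^n(C))=H^q(V(-\Delta_s))$$
are surjective.

Thus $H^q(V_1(-\Delta_{s+1}))\ne0$, where $V_1=F^*V_0\otimes\Omega^n\in\mathcal C$. Repeating this makes $s$ arbitrarily large, which contradicts Step 1. Taking $V=\mathcal O$ and $s\ll0$ proves the theorem. ∎

**Corollary.** *In Stroh's theorem, suppose that the model is one of Lan's PEL models at a good prime and neat level. Then no bound on $p$ is needed.*

*Proof.* We use two properties from the construction of these models [L1, Theorems 6.4.1.1 and 7.2.4.1]. The scheme $\bar X$ carries a semi-abelian scheme $G$ such that:

* Kodaira–Spencer and the prime-to-$p$ polarisation make $\Omega^1$ a quotient of $\operatorname{Lie}(G)^\vee\otimes\operatorname{Lie}(G)^\vee$;
* the toric rank and the abelian part of a geometric fibre $G_z$ depend only on $\pi(z)$.

Given $S$ as in Theorem B, choose a finite extension of its function field over which the toric part of $G$ splits and the abelian part becomes constant. Let $S'$ be the normalisation of $S$ in this field.

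A semi-abelian scheme of constant toric rank is an extension of an abelian scheme by a torus, and generic homomorphisms of semi-abelian schemes extend over a normal noetherian base [FC, Chapter I, §2]. So $G_{S'}$ is an extension of a constant abelian scheme by a split torus. It follows that $Q=g^*\Omega^1$ is a quotient of a unipotent bundle $U$. Moreover $\det Q$ is trivial, because $\Omega^n$ comes from $X^*$.

We show that any such locally free quotient $Q$ is unipotent, by induction on the rank of $U$. Let $\mathcal O\subset U$ be the first step of a unipotent filtration, and let $\sigma$ be the induced section of $Q$. If $\sigma=0$, apply the induction to $U/\mathcal O\to Q$.

If $\sigma\neq0$, it vanishes nowhere. Otherwise, pull back to a normal proper curve passing through a zero of $\sigma$ and a point where $\sigma\ne0$. There $\sigma$ gives a nonzero map from $Q^\vee$ to a line bundle of negative degree. This is impossible, because $Q^\vee\cong\bigwedge^{\operatorname{rk}Q-1}Q$ is a quotient of a unipotent bundle. So the induction applies to $U/\mathcal O\to Q/\mathcal O\sigma$.

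The hypothesis of Theorem B therefore holds. ∎
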